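\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{cbgreek}{}
\DeclareFontShape{U}{cbgreek}{m}{n}{<-> grmn1000}{}
\DeclareRobustCommand{\Qoppa}{\text{\usefont{U}{cbgreek}{m}{n}\symbol{21}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\Tate}{\widehat{\mathbb{H}}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\len}{\operatorname{length}}

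\title[$\Qoppa^{gs}$ vs $\Qoppa^s$ and regularity at $2$]{Agreement of symmetric and genuine symmetric forms characterises regularity at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the excellent commutative rings for which genuine symmetric and symmetric $L$-theory agree in high degrees.
If the ring is regular at all primes containing $2$, the comparison map is an isomorphism in all degrees $\geq -1$.
Otherwise it fails to be an isomorphism in a set of positive degrees with bounded gaps, and the size of the failure is bounded below by the Betti numbers of a residue field.
The same criterion decides whether the Grothendieck-Witt groups of quadratic and symmetric forms eventually agree.
For regular rings with a non-trivial involution whose dyadic fixed locus is a local complete intersection, we give a sharp range of agreement in terms of the codimension of that locus.
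\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetric bilinear forms on projective modules over a commutative ring $R$ can be extended to perfect complexes in two natural ways.
One may derive the functor of symmetric forms, or one may take homotopy fixed points of the complex of bilinear forms.
The results are the genuine symmetric and the symmetric Poincar\'e structures $\Qoppa^{gs}$ and $\Qoppa^s$ of \cite{CDH1}.
The first gives the classical Grothendieck-Witt groups \cite{HS} and Ranicki's original symmetric $L$-groups, and the second gives $4$-periodic $L$-theory \cite{CDH3}.
They are related by a comparison map
\begin{equation}
\label{eq:comp}
L^{gs}_n(R) \longrightarrow L^s_n(R).
\end{equation}
Following \cite{Sch}, we write $HL(R)$ for the fibre of $L^{gs}(R)\to L^s(R)$, and $GW^{[r]}(R)$ and $KO^{[r]}(R)$ for the Grothendieck-Witt spectra of the $r$-th shifts of the two structures.
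By \cite[Main Theorem]{CDH2}, the fibre of $GW^{[r]}(R)\to KO^{[r]}(R)$ is $\Sigma^rHL(R)$.

Calm\`es et al.\ proved that (\ref{eq:comp}) is an isomorphism for $n\geq d-1$ if $R$ is coherent of global dimension $d$ \cite[Theorem 6]{CDH3}.
Schlichting \cite[Theorem 1.1]{Sch} obtained the range $n\geq -1$ for finite dimensional regular domains with trivial involution, provided their local rings of mixed characteristic $(0,2)$ are weakly regular over a discrete valuation ring; see also the discussion in \cite{CDH4}.
In the other direction, Read \cite{Read} answered a question from \cite{CDH3} by showing that for $R=\Z/4$ the map is not an isomorphism in large degrees.
His argument uses an announced theorem of Harpaz, Nikolaus and Shah.

Our main result says exactly which rings satisfy the conclusion of Schlichting's theorem.
Call a Noetherian ring {\em regular at $2$} if $R_{\pp}$ is regular for every prime $\pp$ containing $2$.
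Unless we say otherwise, the involution on $R$ is trivial.

\begin{theorem}
\label{thm:Main}
Let $R$ be a Noetherian ring such that $R/2$ is quasi-excellent.
Then the following are equivalent.
\begin{enumerate}
\item The ring $R$ is regular at $2$.
\item The map (\ref{eq:comp}) is an isomorphism for $n\geq -1$ and a monomorphism for $n=-2$.
\item The map (\ref{eq:comp}) is an isomorphism for all sufficiently large $n$.
\item There are arbitrarily long intervals of positive integers $n$ on which (\ref{eq:comp}) is an isomorphism.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ needs neither excellence nor finite dimension, and its range improves by one if $2$ is a non-zero divisor; see Theorem \ref{thm:Regular}.
It comes down to the flatness of Frobenius.
The main work is the converse, which is an $L$-theoretic analogue of Kunz's theorem \cite{Kunz}.
It applies to Artinian rings and other isolated singularities.
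For instance, an order in a number field satisfies (3) if and only if it is maximal at $2$.
We prove the converse in the following quantitative form, where the length of an infinite abelian group is $\infty$.

\begin{theorem}
\label{thm:Growth}
Let $R$ be a Noetherian ring such that $R/2$ is quasi-excellent, and assume that $R$ is not regular at $2$.
Let $\pp$ be minimal among the non-regular primes containing $2$, and put $b_s=\dim_{k(\pp)}\Tor_s^{R_\pp}(k(\pp),k(\pp))$.
Then there are an integer $g$ and a real number $\varepsilon>0$ such that
$$\sum_{i=n}^{n+g}\len HL_i(R)\ \geq\ \varepsilon\,(b_0+\dots+b_n)\hspace{4ex}\text{for all }n\gg0.$$
\end{theorem}

The right hand side grows at least linearly, and it grows exponentially unless $R_\pp$ is a complete intersection \cite[\S 8.2]{Avr}.

The range $n\geq-1$ can fail for non-trivial involutions.
For those, we replace the dimension in \cite[Theorem 6]{CDH3} with a codimension.
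Given an involution $r\mapsto\bar r$, let $\ttt\subset R$ be the ideal generated by the elements $r+\bar r$.
It defines the intersection of the fixed locus with $V(2)$.

\begin{theorem}
\label{thm:Involution}
Let $R$ be a Noetherian ring with involution, and let $c\geq 0$.
Assume that for every prime $\pp\supset\ttt$ the ring $R_\pp$ is regular and $\ttt R_\pp$ is generated by a regular sequence of length at most $c$.
Then (\ref{eq:comp}) is an isomorphism for $n\geq c-1$ and a monomorphism for $n=c-2$.
\end{theorem}

This is sharp for every $c$.
The ring $\F_2[\Z^c]$ with the involution given by inversion satisfies the hypothesis, and its comparison map is not surjective in degree $c-2$ \cite[Example 1.3.11]{CDH3}.

Returning to trivial involutions, we obtain the following for Hermitian $K$-theory.
It includes a converse to the comparison of quadratic and symmetric forms in \cite[Theorem 3]{CDH3}.

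\begin{corollary}
\label{cor:GW}
For $R$ as in Theorem \ref{thm:Main} and $r\in\Z$, the following are equivalent.
\begin{enumerate}
\item The ring $R$ is regular at $2$.
\item The map $GW^{[r]}_n(R)\to KO^{[r]}_n(R)$ is an isomorphism for $n\gg0$.
\item The map from the $n$-th classical Grothendieck-Witt group of quadratic forms over $R$ to that of symmetric forms is an isomorphism for $n\gg0$.
\end{enumerate}
In that case, (2) holds for $n\geq r-1$ and (3) holds for $n\geq3$.
If $R$ is not regular at $2$, then $GW^{[0]}(R)\to K(R)^{hC_2}$ fails to be an isomorphism on mod $2$ homotopy groups in infinitely many positive degrees.
\end{corollary}

Of quasi-excellence we only use that the formal fibres of $R/2$ are regular, and we do not know whether this can be dropped.
We prove no converse to Theorem \ref{thm:Involution}, and we do not show that for a singular ring (\ref{eq:comp}) fails in {\em every} large degree.

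The proofs do not use the Gersten type arguments of \cite{Sch}.
In Section \ref{sec:Rel} we bound relative $L$-groups in terms of a quadratic functor evaluated at a truncation of $R^{tC_2}$.
This idea goes back to the twisted $Q$-groups of Weiss \cite{Weiss} and the normal complexes of Ranicki \cite[\S 2]{Ran}.
Our Proposition \ref{prop:Rel} is a weak relative form of the equaliser formula for normal $L$-theory announced by Harpaz, Nikolaus and Shah (see \cite{DMP}, \cite{Read}), and we prove it directly.
For Theorem \ref{thm:Growth} one then has to find many classes in a derived divided square, which for $\Z/4$ Read studied by explicit calculation.
We find them in Section \ref{sec:Bound} by comparing two estimates for the Tate cohomology of the tensor square of a minimal resolution.

\section{Relative $L$-groups}
\label{sec:Rel}

{\em Rings are commutative, complexes are indexed homologically, and unadorned tensor products are derived and taken over $R$.}
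\vspace{1ex}

In this section $R$ has an arbitrary involution, and $\bar X$ denotes the conjugate of a complex $X$.
The Tate spectrum $N=R^{tC_2}$ is a $2$-periodic $E_\infty$-ring with $\pi_iN=\hat H^{-i}(C_2,R)$.
We make it an $R$-algebra through the Tate diagonal \cite[\S\S III.1, IV.1]{NS}, so that $r\in R$ acts on $\pi_*N$ as multiplication by $r\bar r$.
For a perfect complex $X$, the Tate diagonal induces an equivalence $\bar X\otimes N\simeq(\bar X\otimes X)^{tC_2}$.
Write $DX$ for the dual of $X$.
The Poincar\'e structures $\Qoppa^{\geq m}$ of \cite[\S 3.2]{CDH1}, for $-\infty\leq m<\infty$, are given by $\Qoppa^{\geq m}(DX)=Q_m(X)$, where
\begin{equation}
\label{eq:Qm}
Q_m(X)=(\bar X\otimes X)^{hC_2}\times_{\bar X\otimes N}(\bar X\otimes\tau_{\geq m}N).
\end{equation}
We have $\Qoppa^{s}=\Qoppa^{\geq-\infty}$ and $\Qoppa^{gs}=\Qoppa^{\geq0}$, and $\Qoppa^{gq}=\Qoppa^{\geq2}$ is the genuine quadratic structure \cite[\S 4.2]{CDH1}.
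Extend $Q_m$ to the whole derived category $D(R)$ so that it commutes with filtered colimits.
For every $X$ there is then a fibre sequence
\begin{equation}
\label{eq:Qseq}
(\bar X\otimes X)_{hC_2}\longrightarrow Q_m(X)\longrightarrow\bar X\otimes\tau_{\geq m}N.
\end{equation}

\begin{lemma}
\label{lem:Flat}
If $X$ is a bounded complex of flat modules, then the maps $Q_{-\infty}(X)\to(\bar X\otimes X)^{hC_2}$ and $\bar X\otimes N\to(\bar X\otimes X)^{tC_2}$ are equivalences.
In particular, (\ref{eq:Qm}) holds for $X$.
\end{lemma}

\begin{proof}
By (\ref{eq:Qseq}) the two maps have the same cofibre.
The second is a transformation of exact functors, so we may assume that $X$ is a flat module.
Then $X$ is a filtered colimit of finite free modules, and Tate cohomology commutes with filtered colimits of modules.
\end{proof}

Fix $m<m'$ and put $C=\tau_{\geq m}\tau_{<m'}N$.
The projections in (\ref{eq:Qm}) give natural maps
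$$\iota:Q_m(X)\to\bar X\otimes X,\hspace{6ex}\varphi:Q_m(X)\to\bar X\otimes C.$$
Let $L^{rel}$ be the cofibre of $L(R,\Qoppa^{\geq m'})\to L(R,\Qoppa^{\geq m})$.

\begin{proposition}
\label{prop:Rel}
Let $n\in\Z$.
\begin{enumerate}
\item If $\pi_nQ_m(C)=0$ and $\pi_{n+1}(\bar C\otimes C)=0$, then $L_n^{rel}=0$.
\item There is a homomorphism $L_n^{rel}\to\pi_nQ_m(C)$ whose image contains $\ker\iota\cap\ker\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first any map $\Qoppa'\to\Qoppa$ of Poincar\'e structures on a stable $\infty$-category $\mathcal C$ whose cofibre $\varphi:\Qoppa\to\Lambda$ is an exact functor.
The two structures have the same duality $D$.
Form the pullback of Poincar\'e categories
$$\mathcal R=\Met(\mathcal C,\Qoppa^{[1]})\times_{(\mathcal C,\Qoppa^{[1]})}(\mathcal C,(\Qoppa')^{[1]}).$$
The projection from the metabolic category is a split Poincar\'e-Verdier projection whose source has trivial $L$-theory, and $L(\mathcal C,\Qoppa^{[1]})\simeq\Sigma L(\mathcal C,\Qoppa)$ \cite{CDH2}.
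Hence $L(\mathcal R)$ is the cofibre of $L(\mathcal C,\Qoppa')\to L(\mathcal C,\Qoppa)$.

A Poincar\'e object of $\mathcal R$ is a Poincar\'e object $W\to Z$ of $\Met(\mathcal C,\Qoppa^{[1]})$ together with a null-homotopy of the image of its form in $\Sigma\Lambda(Z)$.
The algebraic Thom isomorphism \cite[\S 2.4]{CDH1} naturally identifies Poincar\'e objects of $\Met(\mathcal C,\Qoppa^{[1]})$ with pairs $(F,\psi)$, where $F\in\mathcal C$ and $\psi\in\Omega^\infty\Qoppa(F)$.
Here $F\to W\to Z$ is the cofibre sequence of the adjoint $\psi_\sharp:F\to DF=W$, and $\psi$ is the image of the form under the canonical map
$$\fib(\Sigma\Qoppa(Z)\to\Sigma\Qoppa(W))\longrightarrow\Qoppa(F).$$
The corresponding map for $\Lambda$ is an equivalence.
So the element to be trivialised is the image of $\varphi(\psi)$ in the fibre sequence $\Lambda(DF)\to\Lambda(F)\to\Sigma\Lambda(Z)$, and a null-homotopy is a lift of $\varphi(\psi)$ to $\Lambda(DF)$.
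Thus the Poincar\'e objects of $\mathcal R$ are the triples $(F,v,\xi)$ with $v\in\Omega^\infty\Lambda(DF)$ and $\xi\in\Omega^\infty E(F,v)$, where
$$E(F,v)=\fib\big(\Qoppa(F)\to\Lambda(F):\ \psi\mapsto\psi_\sharp^*v-\varphi(\psi)\big).$$

This description is natural, and we apply it to $\Met(\mathcal C,\Qoppa')\to\Met(\mathcal C,\Qoppa)$, for which the associated pullback is $\Met(\mathcal R)$.
The dual of an object $f:F_0\to F$ is $\fib(Df)\to DF$.
On this dual, the cofibre of the two metabolic structures takes the value $\Lambda(DF_0)$.
For $v_0\in\Omega^\infty\Lambda(DF_0)$ with image $v\in\Omega^\infty\Lambda(DF)$, the spectrum $E(f,v_0)$ is the fibre of $E(F,v)\to E(F_0,v_0)$.
Therefore $(F,v,\xi)$ is metabolic if and only if $\xi$ maps to zero in $\pi_0E(F_0,v_0)$ for some such $f$ and $v_0$.

Now let $\Qoppa'\to\Qoppa$ be the $(-n)$-th shift of $\Qoppa^{\geq m'}\to\Qoppa^{\geq m}$, and write $F$ as the unshifted dual of a perfect complex $Y$.
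The triples become pairs consisting of a map $v:Y\to C$ and a point $\xi\in\Omega^{\infty+n}E(v)$, where
$$E(v)=\fib\big((1\otimes v)\iota-\varphi:\ Q_m(Y)\to\bar Y\otimes C\big).$$
The category of perfect complexes over $C$ is filtered with colimit $C$, and the colimit of the $E(v)$ is $E(\mathrm{id}_C)$.
So every pair has an invariant $[\xi]\in\pi_nE(\mathrm{id}_C)$, every element occurs as an invariant, and the invariant is zero exactly when the pair is metabolic.
Under the hypothesis of (1) we have $\pi_nE(\mathrm{id}_C)=0$, so all pairs are metabolic.

For (2), send a pair to the image $v_*\psi\in\pi_nQ_m(C)$ of its invariant.
This is additive under orthogonal sums and vanishes on metabolic objects, so it defines a homomorphism on $L_n^{rel}$.
Its image is the kernel of $\iota-\varphi$.
\end{proof}

\begin{corollary}
\label{cor:FlatDim}
Let $c\geq0$, and assume that the $R$-modules $\pi_{-1}N$ and $\pi_{-2}N$ have flat dimensions at most $c$ and $c+1$, respectively.
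Then $HL_n(R)=0$ for $n\geq c-2$.
If moreover $\pi_{-1}N=0$, then $HL_n(R)=0$ for $n\geq c-3$.
\end{corollary}

\begin{proof}
Take $m=-\infty$ and $m'=0$, so that $C=\tau_{<0}N$ and $L^{rel}_{n+1}=HL_n(R)$.
By periodicity, each $C_s=\tau_{\geq-s}C$ is equivalent to a bounded complex of flat modules in degrees $\leq c-1$.
Its homotopy lies in degrees $\leq-1$, and in degrees $\leq-2$ in the second case.
Hence $\bar C_s\otimes C_s$ has no homotopy above degree $c-2$, respectively $c-3$.
By Lemma \ref{lem:Flat}, neither does $Q_{-\infty}(C_s)$.
Pass to the colimit over $s$ and apply Proposition \ref{prop:Rel} (1).
\end{proof}

\section{The Koszul complex and a lower bound}
\label{sec:Bound}

In this section the involution is trivial.
The map $R\to R^{hC_2}\to N$ is then a second $R$-algebra structure on $N$.
We write it on the right, and the structure from Section \ref{sec:Rel} on the left.
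Thus $r$ acts on $\pi_*N$ from the left as $r^2$ does from the right.
With the right structure, (\ref{eq:Qm}) is a pullback in $D(R)$, so the functors $Q_m$ take values in $D(R)$.
Put
$$N^+=\tau_{\geq0}N,\hspace{6ex}H=\tau_{\leq1}N^+.$$
Then $\pi_0H=R/2$, and $\pi_1H$ is the $2$-torsion of $R$.
We use $\iota$ and $\varphi$ for $(m,m')=(0,2)$, so that $C=H$.

For the rest of the section, $(R,\mm,k)$ is a Noetherian local ring of residue characteristic $2$, and $\Kos$ is the Koszul complex on generators $x_1,\dots,x_e$ of $\mm$.
It is an animated (that is, simplicial commutative) $R$-algebra with $\pi_0\Kos=k$.
We write $F_*k$ for $\pi_0(N^+\otimes\Kos)=k$, on which $R$ acts from the left through Frobenius.

Statements similar to the next one, for high powers of Frobenius or for complete intersections, can be found in \cite{AIM} and \cite{BILMP}.

\begin{proposition}
\label{prop:Koszul}
For every connective complex $X$, the map $X\otimes N^+\otimes\Kos\to X\otimes F_*k$ is surjective on homotopy groups.
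\end{proposition}

\begin{proof}
Fix a degree $n$.
Both sides commute with filtered colimits, so we may assume that $X$ is a bounded minimal complex of finite free modules $X_s=R^{r_s}$, $s\geq0$.
Then $\pi_n(X\otimes F_*k)=X_n\otimes F_*k$, and we may replace $X$ with the subcomplex $X_{\leq n}$.

We use the derived functors $\Sym^a$, $\bigwedge^2$ and $\Gamma^2$ of \cite[\S 25.2]{SAG}.
For a connective module $Y$ over a possibly graded animated ring $A$, let $\Phi_A(Y)$ be the cofibre of the norm map $(Y\otimes_AY)_{hC_2}\to\Gamma^2_A(Y)$.
This functor commutes with base change and sifted colimits.
It commutes with finite sums because the cross terms cancel, and so it preserves cofibre sequences.
For a finite free $R$-module $Y$ we have $\Phi_R(Y)=\tau_{\geq0}(Y\otimes Y)^{tC_2}$.
Hence $\Phi_R(Y)=Y\otimes N^+$ for all connective $Y$.
Likewise, $\Phi_\Z(\Z)$ is connective with $\pi_0=\F_2$.
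With $Z_s=X_{\leq s}\otimes\Kos$, we have to show that
\begin{equation}
\label{eq:TopCell}
\pi_n\Phi_\Kos(Z_n)\longrightarrow\pi_n\Phi_\Kos(Z_n/Z_{n-1})=k^{r_n}
\end{equation}
is surjective.
We do this in a universal example.

The differential of $X$ has entries in $\mm$, and these vanish in $\pi_0\Kos$.
So the attaching map $\Kos^{r_j}[j-1]\to Z_{j-1}$ lifts to a map $\alpha_j$ with target $Z_{j-2}$, where $Z_{-1}=0$.
For $0\leq j\leq n$ let $w_j=(1,\dots,1,0,\dots,0)\in\Z^n$, with $j$ ones.
We construct $\Z^n$-graded animated rings $U_0\to\dots\to U_n$, compatible ring maps $U_j\to\Kos$, and graded modules $Y_0\to\dots\to Y_j$ over $U_j$ whose base change to $\Kos$ is $Z_0\to\dots\to Z_j$.
Base change along $U_{j-1}\to U_j$ is omitted from the notation.

Start with $U_0=\Z$, $Y_{-1}=0$ and $Y_0=\Z^{r_0}$ in weight $w_0=0$.
Given $U_{j-1}$, let $G_j$ be free of rank $r_j$ on generators of weight $w_j$, and set
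$$U_j=\Sym_{U_{j-1}}\big(Y_{j-2}^\vee\otimes_{U_{j-1}}G_j[j-1]\big).$$
Over $U_j$ there is a tautological graded map $G_j[j-1]\to Y_{j-2}$.
Let $Y_j$ be the cofibre of its composite with $Y_{j-2}\to Y_{j-1}$, and let $U_j\to\Kos$ be the map classifying $\alpha_j$.
Finally, put $U=U_n$.

The symmetric powers of an extension have finite filtrations by tensor products of symmetric powers.
Hence the weight $w$ part $U_w$ of $U$ has a finite filtration with quotients
$$\bigotimes_{j-i\geq2}\Sym_\Z^{a_{ij}}\big(\Z^{r_ir_j}[j-i-1]\big),\hspace{4ex}\sum a_{ij}(w_j-w_i)=w,$$
the tensor product being over $\Z$.
Take $w=2(w_n-w_s)$.
Its coordinates are at most $2$, so all $a_{ij}\leq2$.
Summing the coordinates gives $\sum a_{ij}(j-i)=2(n-s)$.
For $l\geq2$, $a\leq2$ and $W$ free, the complex $\Sym^a(W[l-1])$ has homotopy only in degrees $\geq al/2$.
For $a=1$ this holds as $l-1\geq l/2$, and for $a=2$ it follows from the d\'ecalage equivalence $\Sym^2(W[l-1])\simeq(\bigwedge^2(W[l-2]))[2]$.
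We conclude that $U_{2(w_n-w_s)}$ is $(n-s)$-connective.

The weight $2w_n$ part of $\Phi_U(Y_s/Y_{s-1})$ is $U_{2(w_n-w_s)}\otimes_\Z\Phi_\Z(\Z)^{r_s}[s]$, which is therefore $n$-connective.
So $\pi_{n-1}\Phi_U(Y_{n-1})$ vanishes in weight $2w_n$.
It follows that the weight $2w_n$ part $\F_2^{r_n}$ of $\pi_n\Phi_U(Y_n/Y_{n-1})$ lifts to $\pi_n\Phi_U(Y_n)$.
After base change to $\Kos$ these classes span the target of the $k$-linear map (\ref{eq:TopCell}).
\end{proof}

From now on $X$ denotes $H$ with its left $R$-module structure, and $b_s=\dim_k\Tor^R_s(k,k)$.
For a perfect complex $M$, let $\kappa_i(M)\leq\infty$ be the length over $R$ of the kernel of
$$(\iota,\varphi):\ \pi_i(Q_0(X)\otimes M)\longrightarrow\pi_i(X\otimes X\otimes M)\oplus\pi_i(X\otimes H\otimes M).$$

\begin{theorem}
\label{thm:Local}
Assume that $R$ is not regular and that its completion $\hat R$ is regular at all non-maximal primes containing $2$.
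Then there are $g$ and $\varepsilon>0$ such that
$$\kappa_n(R)+\dots+\kappa_{n+g}(R)\ \geq\ \varepsilon\,(b_0+\dots+b_n)\hspace{4ex}\text{for all }n\gg0.$$
\end{theorem}

We keep these hypotheses until the end of the section.
They imply that
\begin{equation}
\label{eq:Monotone}
1=b_0\leq b_1\leq b_2\leq\cdots.
\end{equation}
Indeed, $\sum b_sz^s=\prod_{i\geq1}(1+z^{2i-1})^{\epsilon_{2i-1}}(1-z^{2i})^{-\epsilon_{2i}}$ with all $\epsilon_i\geq0$, and $\epsilon_1,\epsilon_2\geq1$ for a non-regular ring \cite[\S 7]{Avr}.
So $(1-z)\sum b_sz^s$ has non-negative coefficients.

We first pass to coefficients of finite length.

\begin{lemma}
\label{lem:Coeff}
There is a Koszul complex $M$ on positive powers $y_1,\dots,y_e$ of $x_1,\dots,x_e$ such that
$\kappa_i(M)\leq2^e(\kappa_{i-e}(R)+\dots+\kappa_i(R))$ for all $i\gg0$.
\end{lemma}

\begin{proof}
For a quasi-excellent local ring such as $\hat R$, there are an integer $s\geq1$ and an ideal $\mathfrak a$ defining the singular locus which annihilates $\Ext^{\geq s}$ of any two finitely generated modules; see \cite{IT} and \cite{DLT}, or \cite[Theorem 1.1]{Kim}.
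On an $(s-1)$-st syzygy, multiplication by an element of $\mathfrak a$ then factors through a free module.
By passing to filtered colimits, $\mathfrak a$ annihilates $\Tor_{\geq s}$ of arbitrary $\hat R$-modules.
By hypothesis, $\mathfrak a+(2)$ contains a power of the maximal ideal.
As $\hat R$ is faithfully flat over $R$, a fixed power of $\mm$ annihilates $\Tor^R_{\geq s}(\pi_aX,\pi_bX)$ for $a,b\in\{0,1\}$.
Recall that the right action of $r^2$ on $\pi_*H$ is the left action of $r$.
So, for $T=(X\otimes X)\oplus(X\otimes H)$, there is a $u\geq1$ with $\mm^u\pi_iT=0$ for all $i\gg0$.

Let $f:T'\to T$ be any map in $D(R)$ whose target has this property, and let $y\in\mm^u$.
The cone $T/y$ has the same property, with $2u$ in place of $u$.
For $i\gg0$, the kernel of $\pi_i(T')/y\to\pi_i(T)/y=\pi_iT$ is a quotient of $\ker\pi_if$.
The exact sequences $0\to\pi_i(-)/y\to\pi_i(-/y)\to\pi_{i-1}(-)$ therefore give
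$$\len\ker\pi_i(f/y)\leq\len\ker\pi_if+\len\ker\pi_{i-1}f.$$
Apply this $e$ times, starting with $f=(\iota,\varphi)$.
\end{proof}

Next we choose a minimal model for $X$.
Some care is needed because $[k:k^2]$ may be infinite.
Let $t_i\in R$ be lifts of a $2$-basis of $k$, and put $R^\circ=R[s_i]/(s_i^2-t_i)$.
This is a free $R$-module, and $R^\circ/\mm R^\circ=k^{1/2}$.
Its $\mm$-adic completion $R'$ is a complete Noetherian local ring with maximal ideal $\mm R'$, flat over $R$.
If $k$ is perfect, then $R'=\hat R$, and the normalised length introduced below is the usual length.

\begin{lemma}
\label{lem:Model}
There are a complex $P$ of finite free $R'$-modules $P_s=(R')^{\beta_s}$, $s\geq0$, with $dP\subset\mm P$, and a map $X\to P$ in $D(R)$ which becomes an equivalence after tensoring with $k$.
There is a constant $\mu$ such that for all $s$
\begin{equation}
\label{eq:Betti}
\beta_s\leq\mu b_s\hspace{4ex}\text{and}\hspace{4ex}b_s\leq2^e(\beta_{s-e}+\dots+\beta_s).
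\end{equation}
\end{lemma}

\begin{proof}
For the polynomial ring $\Z[t_i]$, the analogue of $H$ is the discrete algebra $\F_2[s_i]$, with left structure map $t_i\mapsto s_i^2$.
By naturality, $H$ is an $E_\infty$-algebra over $R\otimes_{\Z[t_i]}\Z[s_i]=R^\circ$, and $R^\circ\to F_*k$ is surjective.
The derived $\mm$-adic completion $\hat X$ of $X$ is therefore an $R'$-module.
Its homotopy groups are finitely generated over $\hat R/2$, and this ring is finite over $R'$ by the complete Nakayama lemma.
Let $P$ be the minimal free resolution of $\hat X$ over $R'$.
Since $R'$ and $\pi_0H$ have the same residue field, $\beta_s$ is the length of $\pi_s(k\otimes H)$ over $\pi_0H$, that is, its length as a right $R$-module.

The $H$-module $\Kos\otimes H$ is connective, and its homotopy has finite total length $\mu$.
So it is an iterated extension of $\mu$ non-negative shifts of $F_*k$.
The module $\pi_s(k\otimes F_*k)$ has length $b_s$, and $k\otimes H$ is a retract of $k\otimes\Kos\otimes H$.
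With (\ref{eq:Monotone}), this gives the first inequality.
By Proposition \ref{prop:Koszul} applied to $k$, the length of $\pi_s(k\otimes H\otimes\Kos)$ is at least $b_s$.
Filtering $\Kos$ by degree gives the second inequality.
\end{proof}

Fix $M$ as in Lemma \ref{lem:Coeff}.
The homotopy groups of $M$, $N^+\otimes M$ and $H\otimes M$ are $\mm$-power torsion as left modules.
So these complexes have zero tensor product with the cofibre of $X\to P$.
In view of (\ref{eq:Qseq}), we may replace $X$ with $P$ in the definition of $\kappa_i(M)$.

For a complex $E$ with involution, put $\Tate(E)=\pi_0E^{tC_2}\oplus\pi_1E^{tC_2}$.
By periodicity, any two consecutive degrees may be used instead.
If $E$ is a complex of $R^\circ\otimes R^\circ$-modules and the involution is compatible with the interchange of factors, then $\Tate(E)$ is a module over
$$S=\hat H^0(C_2,R^\circ\otimes R^\circ)=(R/2)[u_i]/(u_i^2-t_i^2),\hspace{4ex}u_i=s_i\otimes s_i.$$
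The ring $S$ is the filtered union of the subalgebras $S_\alpha$ generated by finitely many of the $u_i$.
These are finite free over $R/2$, and the transition maps are free.
Hence the modules $S\otimes_{S_\alpha}A$, with $A$ an $S_\alpha$-module of finite length, are closed under kernels, cokernels and extensions.
On them the {\em normalised length}
$$\|S\otimes_{S_\alpha}A\|=\len_R(A)/\operatorname{rank}_{R/2}(S_\alpha)$$
is well defined and additive, and it is at most the length over $R$.

Let $E$ be a bounded complex of $R$-modules with finite length homology and trivial involution.
Then $R^\circ\otimes E\simeq R'\otimes E$.
The off-diagonal part of the tensor square of a free module is induced, so
\begin{equation}
\label{eq:Cell}
\Tate(P_s[s]\otimes P_s[s]\otimes E)\cong\big(S\otimes_{R/2}\Tate(E)\big)^{\beta_s}.
\end{equation}
This module has normalised length $\beta_s\len\Tate(E)$.
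Put $B_J=P_{\leq J}\otimes P_{\leq J}$ and, for $j\leq J\leq J'$,
$$V_{j,J}(E)=\Tate\big((B_J/B_j)\otimes E\big),\hspace{4ex}
\rho^j_E(J,J')=\big\|\operatorname{im}\big(V_{j,J}(E)\to V_{j,J'}(E)\big)\big\|.$$
The complex $(B_J/B_j)\otimes E$ has a finite filtration whose quotients are induced or as in (\ref{eq:Cell}), so these normalised lengths are defined.
We now bound $\rho$ from below for $E=\Kos$ and from above for $E=M$.

\begin{lemma}
\label{lem:Lower}
For $j\leq J\leq J'$ we have $\rho^j_\Kos(J,J')\geq\beta_{j+1}+\dots+\beta_J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Flat}, we have $(B_s\otimes\Kos)^{tC_2}\simeq P_{\leq s}\otimes N\otimes\Kos$.
Since $P$ is minimal, Proposition \ref{prop:Koszul} for $P_{\leq s}$ shows that
$$\pi_s(P_{\leq s}\otimes N^+\otimes\Kos)\longrightarrow\pi_s(P_s[s]\otimes N^+\otimes\Kos)=P_s\otimes F_*k$$
is surjective.
The image of the right hand group generates $\pi_*(P_s[s]\otimes N\otimes\Kos)$ as a module over the ring $\pi_*(N\otimes\Kos)$.
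So the boundary maps vanish, and we have short exact sequences
$$0\to\Tate(B_{s-1}\otimes\Kos)\to\Tate(B_s\otimes\Kos)\to\Tate(P_s[s]\otimes P_s[s]\otimes\Kos)\to0.$$
It follows that $V_{j,J}(\Kos)$ injects into $V_{j,J'}(\Kos)$ and has normalised length $(\beta_{j+1}+\dots+\beta_J)\len\Tate(\Kos)$.
Finally, $\Tate(\Kos)\neq0$ because there is a ring map $\Kos^{tC_2}\to k^{tC_2}$.
\end{proof}

The complex $M$ has finite length homology.
So it is quasi-isomorphic to a bounded complex $M'$ of finite length modules in non-negative degrees.
Let $\lambda$ be the total length of $M'$, choose $\ell\geq1$ with $\mm^\ell M'=0$, and put $\delta=e+4$.

\begin{lemma}
\label{lem:Upper}
If $(J+\delta)/2\leq j\leq J$, then
$$\rho^j_M(J,J+\delta)\ \leq\ 2\lambda(\beta_{j+1}+\dots+\beta_{j+\ell})+\kappa_{J+\delta-2}(M)+\kappa_{J+\delta-1}(M).$$
\end{lemma}

\begin{proof}
With the convention $\mm^a=R$ for $a\leq0$, let
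$$G=\bigoplus_h\,(B_J)_h\otimes\mm^{2j+\ell-h}M'\ \subset\ B_J\otimes M'.$$
This is an equivariant subcomplex because $dP\subset\mm P$.
The summands with $h\leq2j$ are zero.
So $G$ is concentrated in degrees $>2j\geq J+\delta$, and it meets $B_j\otimes M'$ trivially.
We obtain an exact sequence
$$0\to G\to(B_J/B_j)\otimes M'\to G'\to0.$$
Filter $G'$ by $h$ and then by the degree $a$ in $M'$.
Up to induced summands and shifts, the quotients are $P_s[s]\otimes P_s[s]\otimes(M'_a/\mm^{2j+\ell-2s}M'_a)$ for $j<s\leq J$.
They vanish for $s>j+\ell$.
For a module $A$ we have $\len\Tate(A)\leq2\len A$.
Thus (\ref{eq:Cell}) gives
$$\|\Tate(G')\|\leq2\lambda(\beta_{j+1}+\dots+\beta_{j+\ell}).$$
It remains to show that for $i\in\{J+\delta-2,J+\delta-1\}$ the image of $\pi_iG^{tC_2}$ in $\pi_i(B_{J+\delta}\otimes M)^{tC_2}$ has length at most $\kappa_i(M)$ over $R$.

The complex $(P/P_{\leq J+\delta})\otimes N^+\otimes M$ is $(i+2)$-connective.
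So we have an $R$-linear map
\begin{align*}
\theta:\ \pi_i(Q_0(P)\otimes M)\to\pi_i(P\otimes N^+\otimes M)&\cong\pi_i(P_{\leq J+\delta}\otimes N^+\otimes M)\\
&\to\pi_i(B_{J+\delta}\otimes M)^{tC_2}.
\end{align*}
We claim that the image in question lies in $\theta(\ker\iota\cap\ker\varphi)$, which will finish the proof.

Let $z\in\pi_i(B_J\otimes M)^{tC_2}=\pi_i(P_{\leq J}\otimes N\otimes M)$ come from $\pi_iG^{tC_2}$.
We have $\pi_{i-1}G_{hC_2}=0$ and $\pi_iG=0$.
Hence $z$ lifts to an element of $\pi_i(B_J\otimes M)^{hC_2}$ whose image in $\pi_i(B_J\otimes M)$ is zero.
On the other hand, $P_{\leq J}\otimes\tau_{\leq1}N\otimes M$ has no homotopy above degree $J+1+e<i$.
Hence $z$ also lifts to $\pi_i(P_{\leq J}\otimes\tau_{\geq2}N\otimes M)$.
By the pullback (\ref{eq:Qm}), the two lifts come from a single element of $\pi_i(Q_2(P_{\leq J})\otimes M)$.
Let $\xi$ be its image in $\pi_i(Q_0(P)\otimes M)$.
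Then $\iota\xi=0$ by the choice of the first lift, and $\varphi\xi=0$ because $\xi$ comes from $Q_2$.
By naturality, $\theta(\xi)$ is the image of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Local}]
Let $E'\to E\to E''$ be a cofibre sequence of bounded complexes with finite length homology, and let $j\leq J\leq J'\leq J''$.
The kernel of $V_{j,J}(E)\to V_{j,J'}(E'')$ maps into the image of $V_{j,J'}(E')$ in $V_{j,J'}(E)$.
Therefore
$$\rho^j_E(J,J'')\leq\rho^j_{E''}(J,J')+\rho^j_{E'}(J',J'').$$
Put $q=2^e$.
The complex $\Kos\otimes M$ is an iterated extension of $q$ shifts of $M$.
It has $\Kos$ as a retract, since the $y_i$ are null-homotopic on $\Kos$.
Hence
$$\rho^j_\Kos(n,n+q\delta)\leq\sum_{a=0}^{q-1}\rho^j_M\big(n+a\delta,\,n+(a+1)\delta\big).$$
Let $n$ be large and $j=\lceil(n+q\delta)/2\rceil$.
Then Lemma \ref{lem:Upper} applies to every term on the right.
Together with Lemmas \ref{lem:Lower} and \ref{lem:Coeff}, it gives
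\begin{equation}
\label{eq:Key}
\beta_{j+1}+\dots+\beta_n\ \leq\ 2q\lambda(\beta_{j+1}+\dots+\beta_{j+\ell})+q(e+1)\sum_{i=n}^{n+q\delta}\kappa_i(R).
\end{equation}
Put $j'=j+\ell+e$ and $\sigma=b_{j'}+\dots+b_n$.
By (\ref{eq:Betti}), the left hand side of (\ref{eq:Key}) is at least $\sigma/(q(e+1))$.
By (\ref{eq:Betti}) and (\ref{eq:Monotone}), the first term on the right is at most
$$2q\lambda\ell\mu\,b_{j'}\ \leq\ \frac{2q\lambda\ell\mu}{n-j'+1}\,\sigma.$$
Since $j'=n/2+O(1)$, this is at most half of the left hand side for large $n$.
For large $n$ we also have $\sigma\geq(b_0+\dots+b_n)/3$, again by (\ref{eq:Monotone}).
The theorem follows with $g=q\delta$ and $\varepsilon=1/(6q^2(e+1)^2)$.
\end{proof}

\section{Agreement and regularity}

We begin with the positive results.

\begin{proposition}
\label{prop:TateFlat}
Under the hypotheses of Theorem \ref{thm:Involution}, all $R$-modules $\pi_iN$ have flat dimension at most $c$.
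\end{proposition}

\begin{proof}
The traces $r+\bar r$ vanish in $\pi_0N$, so $\pi_iN$ is supported on $V(\ttt)$.
A prime $\pp\supset\ttt$ is stable under the involution, and $R_\pp$ is obtained by inverting the elements $s\bar s$ with $s\notin\pp$.
Hence $(\pi_iN)_\pp=\hat H^{-i}(C_2,R_\pp)$, and we may assume that $R$ is regular local and $\ttt\neq R$.

Choose a minimal generating set $f_1,\dots,f_u$ of $\ttt$ consisting of traces.
It is a regular sequence of invariant elements, and $u\leq c$.
The $N$-module $(R/\ttt)^{tC_2}$ is the iterated cone of $f_1,\dots,f_u$ on $N$.
As these elements are zero in $\pi_0N$, it has $N$ as a retract.
The ring $R/\ttt$ has characteristic $2$ and trivial involution.
So $\pi_iN$ is a direct summand of $F_*(R/\ttt)$, the module $R/\ttt$ on which $r$ acts as $r^2$.

Let $\qq\supset\ttt$ be a prime, and let $z_1,\dots,z_d$ be a regular system of parameters of $R_\qq$.
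Then $\Tor^R_*(k(\qq),F_*(R/\ttt))$ is the Koszul homology of $z_1^2,\dots,z_d^2$ on $R_\qq/\ttt R_\qq$.
That ring has depth $d-u$, so the homology vanishes above degree $u$.
At all other primes the Tor groups are zero.
Over a Noetherian ring, the flat dimension of an arbitrary module is detected by the residue fields of all primes \cite[Proposition 5.3.F]{AF}.
Hence $F_*(R/\ttt)$ has flat dimension at most $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Involution}]
By Proposition \ref{prop:TateFlat} and Corollary \ref{cor:FlatDim}, we have $HL_n(R)=0$ for $n\geq c-2$.
\end{proof}

From here on the involution is trivial.

\begin{theorem}
\label{thm:Regular}
Let $R$ be a Noetherian ring which is regular at $2$.
Then (\ref{eq:comp}) is an isomorphism for $n\geq-1$ and a monomorphism for $n=-2$.
If $2$ is a non-zero divisor, it is an isomorphism for $n\geq-2$ and a monomorphism for $n=-3$.
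\end{theorem}

\begin{proof}
Here $\ttt=(2)$, and $\pi_{-1}N$ is the $2$-torsion of $R$.
At a prime containing $2$, the element $2$ is either zero or a non-zero divisor.
In the first case, Proposition \ref{prop:TateFlat} shows that all $\pi_iN$ are flat at that prime.
In the second, $\pi_{-1}N$ vanishes there and $\pi_{-2}N$ has flat dimension at most $1$.
So Corollary \ref{cor:FlatDim} applies with $c=0$.
\end{proof}

For the converse, let $L^{rel}$ be the cofibre of $L^{gq}(R)\to L^{gs}(R)$.
The double shift of complexes identifies $L^{gq}\to L^s$ with the fourfold suspension of $L^{gs}\to L^s$; see \cite[\S\S 3.4, 3.5]{CDH1} and \cite{CDH3}.
The composite $L^{gq}\to L^{gs}\to L^s$ therefore gives exact sequences
\begin{equation}
\label{eq:Period}
HL_i(R)\longrightarrow L_i^{rel}\longrightarrow HL_{i-5}(R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Growth}]
A non-maximal prime of the completion of $R_\pp$ that contains $2$ lies over a prime $\qq\subsetneq\pp$ containing $2$.
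The ring $R_\qq$ is regular by the choice of $\pp$, and the formal fibre over $\qq$ is regular because $R/2$ is quasi-excellent.
So $R_\pp$ satisfies the hypotheses of Theorem \ref{thm:Local}.

Let $A_i=\ker\iota\cap\ker\varphi\subset\pi_iQ_0(H)$, formed over $R$.
This is an $R$-submodule.
Localising $N$ at $\pp$ from the left or from the right gives $(R_\pp)^{tC_2}$, as one sees on homotopy groups.
By (\ref{eq:Qseq}), the formation of $Q_0(H)$, $\iota$ and $\varphi$ commutes with localisation.
Hence $(A_i)_\pp$ has length $\kappa_i(R_\pp)$ over $R_\pp$.
By Proposition \ref{prop:Rel} (2), the abelian group $A_i$ is a subquotient of $L_i^{rel}$.
With (\ref{eq:Period}) we obtain
\begin{equation}
\label{eq:Final}
\kappa_i(R_\pp)\leq\len_\Z A_i\leq\len L_i^{rel}\leq\len HL_i(R)+\len HL_{i-5}(R).
\end{equation}
Now apply Theorem \ref{thm:Local} with $n+5$ in place of $n$, and replace $g$ with $g+5$ and $\varepsilon$ with $\varepsilon/2$.
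\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Theorem \ref{thm:Regular} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear.
If (4) holds, then $HL_i(R)$ vanishes on arbitrarily long intervals of arbitrarily large integers $i$.
By Theorem \ref{thm:Growth}, this implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GW}]
The fibre of $GW^{[r]}(R)\to KO^{[r]}(R)$ is $\Sigma^rHL(R)$, so the statements about (2) follow from Theorem \ref{thm:Main}.
In non-negative degrees, the classical groups in (3) are the Grothendieck-Witt groups of $\Qoppa^{gq}$ and $\Qoppa^{gs}$ \cite{HS}.
The cofibre of the map between these two spectra is $L^{rel}$ \cite[Main Theorem]{CDH2}.
If $R$ is regular at $2$, then $L_i^{rel}=0$ for $i\geq3$, by (\ref{eq:Period}) and Theorem \ref{thm:Regular}.
If it is not, then $A_i$ and $L_i^{rel}$ are non-zero for infinitely many $i>0$, by (\ref{eq:Final}) and Theorem \ref{thm:Local}.

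For the last statement, let $Z(\Qoppa)$ be the fibre of $GW(R,\Qoppa)\to K(R)^{hC_2}$.
By \cite[Main Theorem]{CDH2} it is also the fibre of $L(R,\Qoppa)\to K(R)^{tC_2}$.
Both of these functors are bordism invariant, so $Z(\Qoppa^{gq})\simeq\Sigma^4Z(\Qoppa^{gs})$.
The cofibre of $Z(\Qoppa^{gq})\to Z(\Qoppa^{gs})$ is $L^{rel}$.
Suppose that the mod $2$ homotopy of $Z(\Qoppa^{gs})$ vanishes in all large degrees.
Then $L_i^{rel}$ is $2$-divisible for $i\gg0$.
By (\ref{eq:Qseq}), each $\pi_iQ_0(H)$ is annihilated by a power of $2$.
So the homomorphism of Proposition \ref{prop:Rel} (2) is zero for $i\gg0$.
Hence $A_i=0$ for $i\gg0$, and $R$ is regular at $2$.
\end{proof}

\end{document}
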